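\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\Om{\Omega}
\def\sg{\sigma}
\def\la{\lambda}
\def\cB{{\mathcal B}}
\def\cF{{\mathcal F}}
\def\cG{{\mathcal G}}
\def\cL{{\mathcal L}}
\def\cM{{\mathcal M}}
\def\cO{{\mathcal O}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Frac}{Frac}

\title[An exact form of the ultrametric Maillet-Malgrange theorem]
{An exact form of the ultrametric Maillet-Malgrange theorem for nonlinear $q$-difference equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
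The ultrametric Maillet-Malgrange theorem bounds the coefficients $\varphi_h$ of a formal solution of a nonlinear analytic $q$-difference equation, $|q|>1$. We replace the bound by an equality. In residue characteristic zero there is an integer $M$ such that, on each residue class modulo $M$, either the corresponding subseries converges or $\log|\varphi_h|$ is eventually a quadratic polynomial in $h$. Its leading coefficient is given by a slope of the linearized operator. A version with a bounded error holds, in density, over every complete ultrametric field of characteristic zero; it is false in positive characteristic.

For algebraic equations we also treat the convergent subseries. When $q$ is a parameter, this extends to nonlinear equations the theorem of Garoufalidis on the degree of $q$-holonomic sequences.
\end{abstract}

\maketitle

\section*{Introduction}

Formal solutions of analytic differential equations are Gevrey series, by the theorems of Maillet \cite{Maillet} and Malgrange \cite{Malgrange}. The analogue for $q$-difference equations is due to Zhang \cite{Zhang} over $\C$ and to Di Vizio \cite{DV} over an ultrametric field. Cano and Fortuny Ayuso \cite{CF} refined the complex bound. For complex algebraic equations, Barbe and McCormick \cite{BM} obtained asymptotic formulas for the coefficients by continuing a $q$-Borel transform beyond its first poles. The constants in these formulas may vanish, and the resulting drop of the order along the Newton polygon is discussed in \cite{BCFM}.

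When $q$ is a parameter, the theorem of \cite{DV} says that the coefficients $y_h\in\C(q)$ of a solution satisfy $\deg_qy_h\leq sh^2/2+O(h)$. For \emph{linear} equations with polynomial coefficients, Garoufalidis \cite{Gar} proved much more: the degree is eventually a quasi-polynomial of degree at most $2$. (A quasi-polynomial is a function that is polynomial on each residue class modulo some integer.) The purpose of this paper is to determine the size of the individual coefficients in the nonlinear case. For a parameter $q$ our results give the following, where $\deg_q0=-\infty$.

\begin{thm}\label{thm:intro}
Let $F\in\C[q,x,w_0,\dots,w_n]$ be nonzero, and let $y=\sum y_hx^h\in\C(q)[[x]]$ satisfy $F(q,x,y(x),\dots,y(q^nx))=0$. For $C\in\R$ set
$$d_C(h)=\max(\deg_qy_h,\ Ch).$$
\begin{enumerate}
\item If $C$ is large enough, $d_C$ is eventually a quasi-polynomial of degree at most $2$.
\item If $F$ has degree one in $w_n$ and $\partial F/\partial w_n$ does not vanish along $y$, the same is true for every $C\in\R$.
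\item For every $F$ and every $C\in\R$, the function $d_C$ agrees with a quasi-polynomial of degree at most $2$ outside a set of density zero.
\end{enumerate}
The same statements hold for $-\ord_qy_h$, with $w_0$ in place of $w_n$.
\end{thm}

The truncation at $Ch$ cannot be removed, because the literal nonlinear analogue of Garoufalidis' theorem is false (\S\ref{sec:poincare}). We do not prove that the exceptional set in (3) is always finite. We show that its finiteness is equivalent to the Skolem-Mahler-Lech property for all algebraic power series (Remark \ref{rmk:sml}).

Assertion (1) comes from our main result, Theorem \ref{thm:main}, which holds for analytic equations. Even the exact $q$-Gevrey order and type of a solution would only give an upper limit. The dominant terms may cancel on a residue class, and the coefficients in that class are then far smaller than the nonlinear terms of the recursion that defines them. We show that each such class is again governed by a slope of the \emph{original} linearized operator, and that one modulus suffices for all classes.

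Two tools are adapted from other settings. The first is a derivation that records the singularities of the $q$-Borel transform. It is modelled on \'Ecalle's alien derivations and on Borinsky's derivation for factorially divergent series \cite{Bor}. The second is a notion of analytic dependence detected by derivations, as in Wilkie \cite{Wilkie}. The use of the Skolem-Mahler-Lech theorem at the end follows \cite{Gar}.

\section{The size of the coefficients for $|q|>1$}\label{sec:statement}

Let $\Om$ be a complete ultrametric field of characteristic zero, and let $q\in\Om$ satisfy $|q|>1$. After enlarging $\Om$, we assume that it is algebraically closed and that $|\Om^*|=\R_{>0}$. We denote by $\kappa$ its residue field, by a bar the reduction map, and by $\mu_M$ the group of $M$-th roots of unity. We fix compatible powers $q^t$, $t\in\Q$, and set
$$\ell(a)=\log|a|/\log|q|,\qquad \ell(0)=-\infty,\qquad \sg f(x)=f(qx).$$
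Braces, as in $\Om\{x\}$, denote rings of convergent power series. The coefficient of $x^h$ in $f$ is written $f_h$.

\subsection{The linear case}

For a rational $s\geq0$, the $q$-Borel transform of $f\in\Om[[x]]$ is
$$\cB_sf=\sum_hf_h\,q^{-sh(h-1)/2}\,\xi^h .$$
Let $\cG_s$ be the set of $f$ for which it converges; these are the $q$-Gevrey series of order $s$.

Let $\cL=\sum a_{ij}x^j\sg^i$ be a nonzero operator with coefficients in $\Om((x))$. Its Newton polygon is the convex hull of the vertical half-lines going up from the points $(i,j)$ with $a_{ij}\ne0$. B\'ezivin and Boutabaa \cite{BB} proved that, for a divergent solution $f$ of a linear analytic equation, $\cB_{1/r}f$ is convergent and not entire for some finite positive slope $r$ of this polygon.

For a rational $s>0$ put
$$\chi(\xi)=\sum a_{ij}\,q^{-sj(j-1)/2}\xi^j,$$
where the sum runs over those $(i,j)$ with $a_{ij}\neq0$ for which $i-sj$ is maximal. Put
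$$\Lambda_s(\cL)=\{q^t\la:\ t\in\Z+s\Z,\ \la\in\Om^*,\ \chi(\la)=0\}.$$
This set is nonempty if and only if $1/s$ is a slope.

\begin{defn}
An integer $M\geq1$ is \emph{adapted} to a set $S\subset\Om^*$ if, for all $\la,\la'\in S$ with $|\la|=|\la'|$, the following holds: whenever $\la/\la'$ or its reduction is a root of unity, the order of that root of unity divides $M$.
\end{defn}

For $S$ finite, or $S=\Lambda_s(\cL)$, there are only finitely many such quotients. So adapted integers exist, and their multiples are adapted too.

\subsection{Statement of the main results}

Let $F\in\Om\{x,w_0,\dots,w_n\}$, and let $\varphi\in x\Om[[x]]$ be a solution of
\begin{equation}\label{eq:main}
F(x,\Phi)=0,\qquad \Phi=(\varphi,\sg\varphi,\dots,\sg^n\varphi).
\end{equation}
The linearized operator is $\cF_\varphi=\sum_i\frac{\partial F}{\partial w_i}(x,\Phi)\,\sg^i$. The main theorem of \cite{DV} states that, if $\frac{\partial F}{\partial w_n}(x,\Phi)\ne0$, then $\varphi\in\cG_{1/r}$ for the smallest positive slope $r\in\,]0,+\infty]$ of $\cF_\varphi$.

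A \emph{section of $\varphi$ modulo $M$} is a series $\sum_{h\equiv a\bmod M}\varphi_hx^h$.

\begin{thm}\label{thm:sections}
Suppose that $\cF_\varphi\neq0$. Let $M\geq1$ and let $z$ be a divergent section of $\varphi$ modulo $M$. Then there is a slope $r\in\,]0,+\infty[$ of $\cF_\varphi$ such that $\cB_{1/r}z$ converges and extends to a meromorphic function on $\Om$. This function is not entire, and its poles lie in $\mu_M\Lambda_{1/r}(\cF_\varphi)$.
\end{thm}

In characteristic zero, the case $M=1$ contains the theorems of \cite{DV} and \cite{BB} recalled above. It is the uniformity in $M$ that gives access to the individual coefficients.

\begin{thm}\label{thm:main}
Suppose that $\cF_\varphi\ne0$, and let $M$ be adapted to each of the sets $\Lambda_s(\cF_\varphi)$. Consider a class modulo $M$ on which the section of $\varphi$ diverges. There are a slope $r\in\,]0,+\infty[$ of $\cF_\varphi$, an element $\la\in\Lambda_{1/r}(\cF_\varphi)$ and $\beta\in\R$ such that the polynomial
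$$Q(h)=\frac{h(h-1)}{2r}-\ell(\la)h+\beta$$
has the following properties, for $h$ in this class.
\begin{enumerate}
\item $\ell(\varphi_h)\leq Q(h)$ for all large $h$.
\item If $\kappa$ has characteristic zero, then $\ell(\varphi_h)=Q(h)$ for all large $h$.
\item In any residue characteristic, for every $\varepsilon>0$ there is $B$ such that the set of $h$ with $\ell(\varphi_h)<Q(h)-B$ has upper density at most $\varepsilon$.
\end{enumerate}
\end{thm}

\begin{cor}\label{cor:main}
Suppose only that $F\neq0$. Then there is $M$ such that each class modulo $M$ with a divergent section satisfies (1)--(3) for some polynomial $Q$ of degree $2$ with positive leading coefficient.
\end{cor}

\subsection{The case of a parameter $q$}\label{sec:param}

Embed $\C(q)$ in $\C((1/q))$, so that $\ell=\deg_q$ and the residue characteristic is zero. Apply Corollary \ref{cor:main} to $y-y_0$. If $C$ is large, then $\deg_qy_h\leq Ch$ eventually on each of the finitely many classes with a convergent section. This proves Theorem \ref{thm:intro}(1). If $\cF_y\neq0$, the nonzero coefficients of $h^2$ are among the numbers $1/(2r)$, with $r$ a positive slope of $\cF_y$. Assertions (2) and (3) follow from Theorem \ref{thm:alg} below.

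For the order at $q=0$, embed $\C(q)$ in $\C((q))$ and replace $x$ by $q^{-n}x$ in the equation. It becomes a $q^{-1}$-difference equation with the variables $w_i$ in reverse order, and now $\ell=-\ord_q$.

\section{Examples}

\subsection{A discrete Painlev\'e equation}

The equation
$$(y(x)+x)\,(y(x)y(qx)-1)\,(y(x)y(q^{-1}x)-1)=qx^2y(x)$$
is one of the examples of \cite{DV}. It has degree one in $y(qx)$ and in $y(q^{-1}x)$. If $y\neq0$, no factor on the left vanishes, so neither do the two corresponding partial derivatives. Hence, for every solution in $\C(q)[[x]]$ and every $C\in\R$, both $\max(\deg_qy_h,Ch)$ and $\min(\ord_qy_h,Ch)$ are eventually quasi-polynomials.

\subsection{A Poincar\'e function}\label{sec:poincare}

Let $y=x+\cdots$ be the solution of $y(qx)=qy(x)+y(x)^2$. For $h\geq2$ we have $(q^h-q)y_h=\sum_{0<a<h}y_ay_{h-a}$. All the $y_h$ have positive leading coefficients, so no cancellation occurs. Thus $e_h=-\deg_qy_h$ satisfies
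$$e_1=0,\qquad e_h=h+\min_{0<a<h}(e_a+e_{h-a}).$$
By induction, $h\log_2h\leq e_h\leq h\lceil\log_2h\rceil$: use convexity for the lower bound and $a=\lfloor h/2\rfloor$ for the upper bound. So $\deg_qy_h=-h\log_2h+O(h)$, which agrees with no polynomial on an infinite set. Theorem \ref{thm:intro} is therefore false for $C=-\infty$.

\subsection{The role of the characteristic}

Over $\Q_p$, with $q=1/p$, the series $\varphi=\sum hq^{h^2}x^h$ satisfies $(1-qx\sg^2)^2\varphi=qx$, and $\ell(\varphi_h)=h^2-v_p(h)$. So (3) cannot be replaced by (2) in Theorem \ref{thm:main}, and $B$ must depend on $\varepsilon$.

Over ${\mathbb F}_p((1/q))$, put
$$f=\sum_{h\geq1,\ p\nmid h}q^{h^2}x^h,\qquad \varphi=\sum_{k\geq0}f^{p^k},\qquad \cL=1-q^{p^2}x^p\sg^{2p}.$$
Then $\cL(\varphi-\varphi^p)=\cL f$ is a polynomial. The linearized operator of this equation is $\cL$, whose only finite slope is $1/2$. However,
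$$\ell(\varphi_h)=h^2/p^{v_p(h)} .$$
For every $M$, infinitely many different quadratic growth rates occur on the multiples of $M$, each with positive density. So Theorems \ref{thm:sections} and \ref{thm:main} fail in characteristic $p$.

\section{Proofs}

The \emph{tails} of $f\in\Om[[x]]$ are the series $f^{[k]}=\sum_{h>k}f_hx^{h-k}\in x\Om[[x]]$. We use the same notation for tuples. Let $G\in\Om\{x,W\}$, let $f$ be a tuple in $x\Om[[x]]$, and write $f=P+x^kf^{[k]}$ with $k\geq1$. Taylor's formula gives
\begin{equation}\label{eq:taylor}
G(x,P+x^kW)=G(x,P)+x^k\sum_ic_i(x)w_i+x^{2k}H(x,W).
\end{equation}
Here $H$ is convergent, and $c_i$ is the polynomial of degree $<k$ congruent to $\frac{\partial G}{\partial w_i}(x,f)$ modulo $x^k$.

We let $\cO_R$ be the ring of power series $u$ in one variable with $\|u\|_R=\sup|u_h|R^h<\infty$. This norm is multiplicative.

\subsection{Existence of a critical order}

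\begin{prop}\label{prop:gap}
Let $z\in x\Om[[x]]$ be a divergent solution of an analytic equation $G(x,z,\dots,\sg^nz)=0$, and suppose that $\partial G/\partial w_n$ does not vanish along $z$. Then, for some rational $s>0$, the series $\cB_sz$ is convergent and not entire.
\end{prop}

\begin{proof}
Take $k$ larger than the order of $\partial G/\partial w_n$ along $z$. By \eqref{eq:taylor}, a suitable constant multiple $\psi$ of $z^{[k]}$ satisfies
\begin{equation}\label{eq:normal}
\sum_{(i,j)\in\Sigma}a_{ij}x^j\sg^i\psi=p(x)+x^kH(x,\psi,\dots,\sg^n\psi).
\end{equation}
Here $p$ is a polynomial, the $a_{ij}$ are nonzero, and $\Sigma\subset[0,n]\times[0,k-1]$ contains a pair with $i=n$. The constant is chosen so that the coefficient of $x^jW^\nu$ in $H$ is bounded by $C_0^{j+1}$, independently of $\nu$. It suffices to prove the proposition for $\psi$.

Let $t\geq0$ be rational. Among the points of $\Sigma$ that maximize $i-tj$, let $(i_0,j_0)$ be the one with least $j$. Put
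$$s=\min\Bigl\{\frac{i_0-i}{j_0-j}:\ (i,j)\in\Sigma,\ j<j_0\Bigr\}\in\ ]t,+\infty].$$
We claim that \emph{if $\psi\notin\cG_t$, then $s$ is finite and $\cB_s\psi$ is not entire}. The proposition follows from the claim. Indeed, start from $t=0$ and replace $t$ by $s$ as long as $\psi\notin\cG_s$. The process stops, since $s$ increases and takes finitely many values.

Set $b_m=\ell(\psi_m)-tm^2/2$. The quotients $b_m/m$ are unbounded above. Call $h$ a \emph{record} if $b_m/m\leq b_h/h$ for $1\leq m\leq h$. Let $h$ be a record for which $c=b_h/h$ is large; then $h$ is large too. We compare the coefficients of $x^{h+j_0}$ in \eqref{eq:normal}. All implied constants are independent of $h$.

The polynomial $p$ does not contribute. The value of $\ell$ on the contribution of $(i_0,j_0)$ is $T+O(1)$, where $T=i_0h+th^2/2+ch$. For another point of $\Sigma$ with $\beta=j-j_0\geq0$, it is at most
$$T+(i-i_0-t\beta)h-c\beta+O(1).$$
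This is at most $T-c+O(1)$ if $\beta\geq1$, and at most $T-h+O(1)$ if $\beta=0$.

Next consider a monomial $x^{k+j}W^\nu$ of $x^kH$. Put $\beta=k+j-j_0$ and $\beta_0=k-j_0\geq1$. Its contribution is a sum of products of coefficients of the $\sg^i\psi$, with indices adding up to $h-\beta\geq0$. So the value of $\ell$ on it is at most
$$n(h-\beta_0)+t(h-\beta_0)^2/2+c(h-\beta)+O(\beta).$$
Since $\Sigma$ contains a pair $(n,j')$ with $j'<k$, we have $n-t\beta_0\leq i_0$. Hence this bound is at most $T-c\beta+O(\beta)$, and so at most $T-c+O(1)$ for $c$ large.

By the ultrametric inequality, some $(i,j)\in\Sigma$ with $\gamma=j_0-j\geq1$ contributes a term on which $\ell$ is at least $T-O(1)$. Thus $s$ is finite. As $i_0-i\geq s\gamma$, there is a constant $C_1$ such that
\begin{equation}\label{eq:jump}
b_{h+\gamma}\geq b_h+\gamma\tau\quad\text{for some }\gamma\in[1,j_0],\qquad\text{where }\tau=(s-t)h-C_1 .
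\end{equation}

Suppose now that $\cB_s\psi$ is entire. Then $d_m=b_m-(s-t)m^2/2$ satisfies $d_m/m\to-\infty$. In particular $c\leq(s-t)h/2\leq\tau$ for $h$ large. Take the least $\gamma$ satisfying \eqref{eq:jump}. The function $m\mapsto(b_h+(m-h)\tau)/m$ is nondecreasing, because $\tau\geq c$. It is at least $b_m/m$ for $h\leq m<h+\gamma$, and at most $b_m/m$ for $m=h+\gamma$. So $h+\gamma$ is again a record, with quotient at least $c$. Moreover \eqref{eq:jump} gives $d_{h+\gamma}\geq d_h-C_2$ for a constant $C_2$. Iterating, we obtain an infinite sequence of indices $m$ along which $d_m/m$ is bounded below. This is a contradiction.
\end{proof}

\subsection{The module of singularities}

Fix a rational $s>0$, and let $\epsilon$ be the positive generator of $\Z+s\Z$. Define
$$E=\varprojlim_{R\to\infty}\Om\{\xi\}/\cO_R,\qquad E^R=\ker\bigl(E\to\Om\{\xi\}/\cO_R\bigr).$$
The $E^R$, $R>0$, form a decreasing, exhaustive, separated and complete filtration of $E$. The kernel of $\Om\{\xi\}\to E$ consists of the entire series. Multiplication by $\xi$ is bijective on each $E^R$. For $t\in\Q$, the operator $T_tu(\xi)=u(q^t\xi)$ maps $E^R$ onto $E^{R|q|^{-t}}$.

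Let $x$ act on $E$ as $\xi T_{-s}$ and $\sg$ as $T_1$. Since $xE^R=E^{R|q|^s}$, this makes $E$ a left module over
$$D=\Om((x))[\sg,\sg^{-1}].$$
The ring $D$ is a domain in which every left ideal is principal, by Euclidean division. Let $\delta:\cG_s\to E$ send $f$ to the class of $\cB_sf$. This map commutes with $x$ and $\sg$, and it kills $\Om\{x\}$.

\begin{lem}\label{lem:chain}
Let $f=(f_1,\dots,f_m)$ be a tuple in $\cG_s\cap x\Om[[x]]$ and let $G\in\Om\{x,W\}$. Then $G(x,f)\in\cG_s$ and
$$\delta\bigl(G(x,f)\bigr)=\sum_i\frac{\partial G}{\partial w_i}(x,f)\,\delta(f_i).$$
\end{lem}

\begin{proof}
Put $V_R=\cB_s^{-1}(\cO_R)$. We first show that if all the $f_i$ lie in $V_R$, then so does $G(x,f)$. Treat $x$ as one more $f_i$. If $h=m_1+\dots+m_d$ with all $m_u\geq1$, then
$$\frac{h(h-1)}2-\sum_u\frac{m_u(m_u-1)}2=\sum_{u<v}m_um_v\geq\frac{d(d-1)}2 .$$
Hence the part of degree $d\geq1$ of $G$ contributes at most $C_3^d|q|^{-sd(d-1)/2}$ to $\|\cB_sG(x,f)\|_R$, for a constant $C_3$. This is bounded in $d$.

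Now use \eqref{eq:taylor}. The tails $f_i^{[k]}$ lie in $V_{R|q|^{-sk}}$, and so does $H(x,f^{[k]})$ by the first step. Therefore $x^{2k}H(x,f^{[k]})\in V_{R|q|^{sk}}$. Also $x^k\delta(f_i^{[k]})=\delta(f_i)\in E^R$, and $G(x,P)$ converges. So the two sides of the formula agree modulo $E^{R|q|^{sk}}$ for every $k$.
\end{proof}

We say that $e\in E$ \emph{has poles in} $\Lambda\subset\Om^*$ if, for every $R$, there is a nonzero polynomial $p(\xi)$ with all its roots in $\Lambda$ such that $pe\in E^R$. These elements form a vector space, which is zero if $\Lambda$ is empty. The element $\delta(f)$ has poles in $\Lambda$ exactly when $\cB_sf$ extends meromorphically to $\Om$ with poles in $\Lambda$.

\begin{lem}\label{lem:linear}
Let $\cL\in D$ be nonzero.
\begin{enumerate}
\item Every $e\in E$ with $\cL e=0$ has poles in $\Lambda_s(\cL)$.
\item $\cL E=E$. Consequently $E$ is an injective $D$-module.
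\end{enumerate}
\end{lem}

\begin{proof}
The monomial $x^j\sg^i$ acts as $q^{-sj(j-1)/2}\xi^jT_{i-sj}$. So, for some $t_0\in\epsilon\Z$, the operator $\cL$ acts as
$$\Bigl(\chi+\sum_{m\geq1}\chi_mT_{-m\epsilon}\Bigr)T_{t_0},$$
where the $\chi_m$ are Laurent polynomials in $\xi$ and $\chi$ is as in \S\ref{sec:statement}. The set $\Lambda=\Lambda_s(\cL)$ is stable under $q^{\epsilon\Z}$ and $T_{t_0}$ is bijective, so we may suppose that $t_0=0$.

(1) Suppose that $pe\in E^R$ with the roots of $p$ in $\Lambda$. For small $R$ this holds with $p=1$. Then $p(q^{-m\epsilon}\xi)\,T_{-m\epsilon}e\in E^{R|q|^\epsilon}$ for all $m\geq1$, and $T_{-m\epsilon}e$ itself lies in this space for $m$ large. So a finite product $p'$ of the polynomials $p(q^{-m\epsilon}\xi)$ satisfies $p'\chi e\in E^{R|q|^\epsilon}$. Since powers of $\xi$ are harmless, we conclude by induction.

(2) For $\la\in\Om$, every $u\in\cO_R$ can be written as $(\xi-\la)u'+\text{constant}$ with $u'\in\cO_R$. Indeed, the constant is $u(\la)$ if $|\la|<R$, and $\xi-\la$ is a unit of $\cO_R$ otherwise. Any $g\in E^R$ is represented modulo $E^{R|q|^\epsilon}$ by an element of $\cO_R$. So there is $e\in E^R$ such that $g-\chi e$, and hence $g-\cL e$, lies in $E^{R|q|^\epsilon}$. Repeat this with $g-\cL e$ in place of $g$, and sum the resulting series, which converges in $E$. This gives $g\in\cL E$. Injectivity follows from Baer's criterion, as the left ideals of $D$ are principal.
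\end{proof}

\subsection{Analytic dependence}

For a finite tuple $f$ in $\Om[[x]]$, let $A(f)$ be the set of series $G(x,f^{[k]})$ with $k\geq0$ and $G$ convergent. Each $f_i^{[k]}$ has the form $x(\text{constant}+f_i^{[k+1]})$, so $k$ may be increased at will. Thus $A(f)$ is a ring containing the $f_i$. By \eqref{eq:taylor} it contains the tails of its elements. Hence $A(g)\subset A(f)$ for every tuple $g$ in $A(f)$.

We call $f$ \emph{independent} if $G(x,f^{[k]})=0$ implies $G=0$, for every $k$. The empty tuple is independent.

\begin{lem}\label{lem:dep}
If $f$ is independent and $(f,g)$ is not, where $g\in\Om[[x]]$, then $g\in A(f)$.
\end{lem}

\begin{proof}
Let $G(x,f^{[k]},g^{[k]})=0$ with $G(x,W,Y)\neq0$. By independence, the series $G(x,f^{[k]},Y)$ is nonzero. So some derivative of $G$ in $Y$ does not vanish at $(x,f^{[k]},g^{[k]})$. Replacing $G$ by a suitable derivative, we may assume that $\partial G/\partial Y$ has finite order $l$ in $x$ there.

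We now use the rescaling familiar from Tougeron's implicit function theorem. Take $j>l$ and write $f^{[k]}=P+x^{2j}f^{[k+2j]}$ and $g^{[k]}=p+x^jg^{[k+j]}$. Then
$$G(x,P+x^{2j}W,p+x^jY)=G(x,P,p)+x^jc(x)Y+x^{2j}H(x,W,Y),$$
with $\ord_xc=l$ and $H$ convergent. This expression vanishes at $(W,Y)=(f^{[k+2j]},g^{[k+j]})$, so $\ord_xG(x,P,p)>j+l$. Its quotient by $x^{j+l}$ is therefore a convergent series that vanishes at the origin and has a nonzero $Y$-derivative there. By the analytic implicit function theorem \cite{Serre}, $g^{[k+j]}$ is a convergent series in $x$ and $f^{[k+2j]}$.
\end{proof}

Consequently, every independent subtuple of $f$ extends to a \emph{basis} of $f$, that is, to an independent subtuple $b$ with $A(b)=A(f)$.

A \emph{derivation} of $A(f)$ is an $\Om$-linear map $\partial$ from $A(f)$ to an $\Om((x))$-vector space such that
$$\partial\bigl(G(x,g)\bigr)=\sum_i\frac{\partial G}{\partial w_i}(x,g)\,\partial(g_i)$$
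for all convergent $G$ and all tuples $g$ in $A(f)\cap x\Om[[x]]$. It satisfies $\partial(g_i)=x^k\partial(g_i^{[k]})$, so it is determined by its values on a basis $b$.

These values can be prescribed arbitrarily. Given vectors $v_i$, set
$$\partial\bigl(G(x,b^{[k]})\bigr)=x^{-k}\sum_i\frac{\partial G}{\partial w_i}(x,b^{[k]})\,v_i .$$
For fixed $k$, the series $G$ is unique by independence. The ordinary chain rule shows that the formula is compatible with increasing $k$ and that it defines a derivation.

\subsection{Proof of Theorem \ref{thm:sections}}

For $\zeta\in\mu_M$ put $\varphi^\zeta(x)=\varphi(\zeta x)$, and let $\cL_\zeta$ be the operator obtained from $\cF_\varphi$ by substituting $\zeta x$ for $x$ in its coefficients. The section on the class of $a$ is
$$z=\sum_{\zeta\in\mu_M}c_\zeta\varphi^\zeta,\qquad c_\zeta=\zeta^{-a}/M .$$
The left ideal $I=\bigcap_\zeta D\cL_\zeta$ is nonzero, because each $D/D\cL_\zeta$ is finite dimensional over $\Om((x))$.

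Let $\mathcal P=\sum p_i\sg^i\in I$. Let $f$ be the tuple of all the $\sg^iz$ and $\sg^i\varphi^\zeta$ with $|i|\leq N$, where $N$ is large in terms of $\mathcal P$. Then every derivation $\partial$ of $A(f)$ satisfies
\begin{equation}\label{eq:kill}
\sum_ip_i\,\partial(\sg^iz)=0 .
\end{equation}
To see this, substitute $\zeta q^jx$ for $x$ in \eqref{eq:main} and apply $\partial$. We find that the $\Om((x))$-linear map $\sg^i\mapsto\partial(\sg^i\varphi^\zeta)$ kills $\sg^j\cL_\zeta$. Since $\mathcal P$ is a linear combination of finitely many $\sg^j\cL_\zeta$, it follows that $\sum p_i\partial(\sg^i\varphi^\zeta)=0$ for each $\zeta$. Summing with the weights $c_\zeta$ gives \eqref{eq:kill}.

\subsubsection*{Step 1. The section has a critical order}

Choose $\mathcal P=\sum_{i=0}^mp_i\sg^i\in I$ with $p_m\neq0$. If $(z,\dots,\sg^mz)$ were independent, it would extend to a basis of $f$. There would then be a derivation into $\Om((x))$ sending $\sg^mz$ to $1$ and $z,\dots,\sg^{m-1}z$ to $0$, contrary to \eqref{eq:kill}.

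Let $d$ be the least integer such that $(z,\dots,\sg^dz)$ is dependent. By Lemma \ref{lem:dep},
$$\sg^dz=G\bigl(x,z^{[k]},\dots,(\sg^{d-1}z)^{[k]}\bigr)$$
for some $k$ and some convergent $G$. Since $(\sg^iz)^{[k]}=q^{ik}\sg^i(z^{[k]})$, this is an analytic equation for $z^{[k]}$. Its derivative with respect to the last variable is $q^{dk}x^k\neq0$. By Proposition \ref{prop:gap}, there is a rational $s>0$ with $z\in\cG_s$ and $\delta(z)\neq0$. From now on, $E$ and $\delta$ refer to this $s$.

\subsubsection*{Step 2. The ideal $I$ annihilates $\delta(z)$}

The series $\varphi$ need not lie in $\cG_s$, so we cannot apply $\delta$ to \eqref{eq:main}. Instead, let $\mathcal P\in I$, let $f$ be as above, and let $g=(\sg^iz)_{|i|\leq N}$. By Lemma \ref{lem:chain}, $A(g)\subset\cG_s$ and $\delta$ is a derivation of $A(g)$. Extending a basis of $g$ to a basis of $f$, we extend $\delta$ to a derivation $A(f)\to E$. Then \eqref{eq:kill} reads $\mathcal P\delta(z)=0$.

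\subsubsection*{Step 3. Location of the poles}

The element $(c_\zeta)_\zeta$ of $\bigoplus_\zeta D/D\cL_\zeta$ has annihilator $I$. By Step 2, there is a $D$-linear map from the submodule it generates to $E$ that sends it to $\delta(z)$. By Lemma \ref{lem:linear}(2), this map extends to the whole direct sum. Hence
$$\delta(z)=\sum_\zeta c_\zeta e_\zeta\qquad\text{with }e_\zeta\in E,\quad\cL_\zeta e_\zeta=0 .$$
We have $\Lambda_s(\cL_\zeta)=\zeta^{-1}\Lambda_s(\cF_\varphi)$. By Lemma \ref{lem:linear}(1), $\delta(z)$ has poles in $\mu_M\Lambda_s(\cF_\varphi)$. Since $\delta(z)\neq0$, this set is nonempty, and so $r=1/s$ is a slope of $\cF_\varphi$. \qed

\subsection{Proof of Theorem \ref{thm:main}}

We use the Skolem-Mahler-Lech theorem \cite{Lech}. In characteristic zero, the zeros of a linear recurrence sequence form the union of a finite set and finitely many arithmetic progressions. For a nonzero sequence $\sum P_\nu(m)\nu^m$, with polynomials $P_\nu$, there are only finitely many zeros if no quotient of two distinct $\nu$ is a root of unity.

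Let $z$ be the section on the class of $a$, with $0\le a<M$, and let $u=\cB_{1/r}z$ be as in Theorem \ref{thm:sections}. Let $\rho$ be the least absolute value of a pole of $u$. Then $\rho=|\la|$ for some $\la\in\Lambda_{1/r}(\cF_\varphi)$. Let $v\neq0$ be the sum of the principal parts of $u$ at its poles of absolute value $\rho$. There is $\rho'>\rho$ such that
\begin{equation}\label{eq:error}
|u_h-v_h|=O(\rho'^{\,-h}).
\end{equation}
For $\zeta\in\mu_M$ we have $u(\zeta\xi)=\zeta^au(\xi)$, and hence the same relation for $v$. So $v_h=0$ outside the class of $a$, and the sequence
$$\omega_m=\la^{a+Mm}v_{a+Mm}=\sum_\nu P_\nu(m)\nu^m$$
is nonzero. Each $\nu$ has the form $(\la/\la')^M$ with $\la'\in\Lambda_{1/r}(\cF_\varphi)$ and $|\la'|=\rho$. Since $M$ is adapted, neither a quotient $\nu/\nu'$ nor its reduction is a root of unity different from $1$.

The sequence $\omega$ satisfies the recurrence with characteristic polynomial $\prod(X-\nu)^{1+\deg P_\nu}$, of degree $d$ say. This polynomial is monic, its coefficients are integral, and its constant term is a unit. Therefore $\max(|\omega_m|,\dots,|\omega_{m+d-1}|)$ does not depend on $m$. Write it as $|\gamma|$ with $\gamma\in\Om^*$, and put $\beta=\ell(\gamma)$. By \eqref{eq:error}, assertion (1) holds. For the same reason, given $B$, we have $\ell(\varphi_h)-Q(h)=\ell(\omega_m/\gamma)$ for all large $h=a+Mm$ such that $\ell(\omega_m/\gamma)\geq-B$.

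Suppose that $\kappa$ has characteristic zero. The reduction of $\omega_m/\gamma$ is a nonzero linear recurrence sequence whose characteristic roots are among the $\bar\nu$. It has finitely many zeros, which proves (2).

For (3), fix $k\geq1$. On the space of solutions of the recurrence, the linear map $\omega'\mapsto(\omega'_0,\omega'_k,\dots,\omega'_{(d-1)k})$ is injective. Indeed, the subsequence $(\omega'_{jk})_j$ satisfies a recurrence of order $d$, the $\nu^k$ are distinct, and $\Om$ has characteristic zero. Applying this to the shifts of $\omega$, we obtain $c_k>0$ such that
$$\max_{0\leq j<d}|\omega_{m+jk}|\geq c_k\qquad\text{for all }m .$$
By Szemer\'edi's theorem \cite{Sz}, there is $N$ such that any set of at least $\varepsilon N$ among $N$ consecutive integers contains a progression of length $d$. So the set of $m$ with $|\omega_m|<\min_{k\leq N}c_k$ has upper density at most $\varepsilon$. \qed

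\subsection{Proof of Corollary \ref{cor:main}}

The substitution $W\mapsto\Phi+W$ is an automorphism of $\Om[[x,W]]$. So some partial derivative of $F$ with respect to the $w_i$ does not vanish along $\Phi$. Choose one of least order, and omit one of its differentiations. This gives an analytic equation for $\varphi$ whose linearized operator is nonzero, and Theorem \ref{thm:main} applies. \qed

\section{Convergent sections of solutions of algebraic equations}

Every convergent series solves an analytic equation of order zero, so Theorem \ref{thm:main} can say nothing about convergent sections. For algebraic equations they can be described as well. \emph{In this section $\kappa$ has characteristic zero.}

\begin{thm}\label{thm:alg}
Let $F$ be a nonzero polynomial in $w_0,\dots,w_n$ whose coefficients are entire functions of $x$, and let $\varphi\in\Om[[x]]$ satisfy $F(x,\Phi)=0$. For every $C\in\R$ there is $M$ such that, on each class modulo $M$, one of the following holds:
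\begin{enumerate}
\item $\ell(\varphi_h)\leq Ch$ for all large $h$;
\item there is a polynomial $Q$ of degree at most $2$ such that $\ell(\varphi_h)\leq Q(h)$ for all large $h$, with equality outside a set of density zero.
\end{enumerate}
If $F$ has degree one in $w_n$ and $\frac{\partial F}{\partial w_n}(x,\Phi)\neq0$, the exceptional sets in (2) are finite.
\end{thm}

Since $\max(Q(h),Ch)$ is eventually a polynomial, this gives Theorem \ref{thm:intro}(2) and (3).

We use a theorem of B\'ezivin \cite{Bez} and Methfessel \cite{Meth} (see also \cite[\S1]{BBY}). Suppose that a power series over a field of characteristic zero satisfies a linear differential equation with polynomial coefficients, as every algebraic series does. Then the indices of its zero coefficients form the union of finitely many arithmetic progressions and a set of density zero.

\subsection{Two lemmas on algebraic elements}

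The first lemma is the residue characteristic zero form of a theorem of Dwork and Robba \cite{DR}. We include a proof.

\begin{lem}\label{lem:split}
Let $P\in\cO_1[Y]$, and suppose that its leading coefficient and its discriminant have no zero in the disc $|x|<1$. Then $P$ splits into linear factors over $\cO_1$.
\end{lem}

\begin{proof}
An element of $\cO_1$ without zeros in the disc is a unit. So we may assume that $P$ is monic, and $d/dx$ extends to $A=\cO_1[Y]/(P)$. By Hensel's lemma, $P$ splits over $\Om[[x]]$. We must show that each root $y\in\Om[[x]]$ has bounded coefficients.

Let $K$ be the completion of $\Frac\cO_1$ for $\|\cdot\|_1$, and let $K'$ be a splitting field of $P$ over $K$. On $K$ we have $|f'|\leq|f|$. The residue characteristic is zero and the value group is divisible, so $K'/K$ is unramified. Thus the valuation ring of $K'$ is generated over that of $K$ by a root of a monic polynomial with separable reduction. Differentiating this equation shows that $d/dx$ preserves the valuation ring of $K'$. As $|K'^*|=|\Om^*|$, the inequality $|f'|\leq|f|$ holds on $K'$.

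Let $c$ bound the absolute values of the roots of $P$ in $K'$. Since $|m!|=1$, it also bounds the roots of the characteristic polynomial of $Y^{(m)}/m!\in A$ over $\cO_1$. The $j$-th coefficient of this monic polynomial therefore has norm at most $c^j$. The series $y^{(m)}/m!$ is one of its roots, and setting $x=0$ gives $|y_m|\leq c$.
\end{proof}

\begin{lem}\label{lem:sup}
Let $g\in\Om[[x]]$ have radius of convergence $1$ and be algebraic over $\Frac\cO_R$, with $R>1$. Then there is $c>0$ such that $|g_h|\leq c$ for all large $h$, with equality infinitely often.
\end{lem}

\begin{proof}
If $\sum_{i=0}^da_ig^{d-i}=0$ with $a_i\in\cO_R$ and $a_0\neq0$, then $\|g\|_\rho\leq\max_i\|a_i\|_\rho/\|a_0\|_\rho$ for $\rho<1$. Letting $\rho\to1$, we see that the $g_h$ are bounded. Put $c=\limsup|g_h|$.

Being algebraic, $g$ satisfies a linear differential equation $\sum_jx^jp_j(x\frac d{dx})g=0$ with coefficients in $\cO_R$. That is,
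$$\sum_jp_j(h-j)\,g_{h-j}=0\qquad\text{for all }h .$$
The Gauss norms of the polynomials $p_j$ satisfy $\|p_j\|=O(R^{-j})$, and we normalize so that $\max\|p_j\|=1$. Let $j_1$ and $j_2$ be the first and the last index with $\|p_j\|=1$. Choose $\eta\in\,]0,1[$ such that $\|p_j\|\leq\eta$ for $j<j_1$ and $\|p_j\|\leq\eta^{j-j_2}$ for $j>j_2$. As $\kappa$ has characteristic zero, $|p_{j_1}(m)|=|p_{j_2}(m)|=1$ for all large integers $m$. Put $G_m=\sup_{k\geq m}|g_k|$. For large $m$ we obtain
\begin{align}
|g_m|&\leq\max\Bigl(G_{m+1},\ \max_{k<m}\eta^{m-k}|g_k|\Bigr),\label{eq:back}\\
|g_m|&\leq\max\Bigl(\eta\,G_{m+1},\ \max_{k<m}\|p_{j_1+m-k}\|\,|g_k|\Bigr).\label{eq:forw}
\end{align}

Suppose that $m$ is large and $G_m>c$. There is a last index $m'\geq m$ with $|g_{m'}|=G_m$. By \eqref{eq:back}, $G_m\leq\eta^{m'-k}|g_k|$ for some $k<m'$, and necessarily $k<m$. Hence
$$G_m\leq\max_{k<m}\eta^{m-k}G_k .$$
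If $c=0$, this yields $G_m=O(\eta^m)$, contrary to the assumption on the radius. So $c>0$. The right-hand side then tends to $\eta c<c$, and therefore $G_m=c$ for all large $m$.

Suppose finally that $|g_k|<c$ for all $k\geq k_0$. Then there are arbitrarily large $m$ such that $|g_m|>\eta c$ and $|g_m|>|g_k|$ for $k_0\leq k<m$. This contradicts \eqref{eq:forw}, in which the terms with $k<k_0$ tend to zero.
\end{proof}

\subsection{Coefficients of an algebraic element}

\begin{prop}\label{prop:alg}
Let $z\in\Om\{x\}$ be algebraic over $\Frac\cO_R$, and let $0<R'<R$. There is $M$ with the following property. For every section $g$ of $z$ modulo $M$ with radius of convergence $\rho\leq R'$, there is $c>0$ such that $|g_h|\leq c\rho^{-h}$ for large $h$, with equality for all $h$ in the class outside a set of density zero. This set is finite if $z\in\Frac\cO_R$.
\end{prop}

\begin{proof}
Let $P(x,Y)\in\cO_R[Y]$ be a polynomial of least degree in $Y$ that vanishes at $z$. Let $S$ be the finite set of points with $0<|x|\leq R'$ at which its leading coefficient or its discriminant vanishes. Take $M$ adapted to $S$.

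Let $g=\sum_{\zeta\in\mu_M}c_\zeta z(\zeta x)$ be the section on the class of $a$, and rescale $x$ so that $\rho=1$. Let $\bar S\subset\kappa^*$ be the set of reductions of the points of $S$ of absolute value $1$.

The series $g$ is a root of $\prod(Y-\sum_\zeta c_\zeta y_\zeta)$, where each $y_\zeta$ runs over the roots of $P(\zeta x,Y)$. This polynomial has coefficients in $\Frac\cO_R$. By Lemma \ref{lem:sup}, after removing finitely many terms from $g$ and multiplying by a constant, we may assume that $\|g\|_1=1$ and that $\bar g\in\kappa[[x]]$ is not a polynomial. Make the same affine change in $Y$, clear denominators and normalize. We obtain $\Pi\in\cO_R[Y]$ of Gauss norm $1$, for $\|\cdot\|_1$, with $\Pi(g)=0$. Its reduction $\bar\Pi\in\kappa[x][Y]$ is nonzero and vanishes at $\bar g$. So $\bar g$ is algebraic over $\kappa(x)$. It is rational if $z\in\Frac\cO_R$, since $\Pi$ then has degree one.

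Call an algebraic series \emph{regular at} $\bar b\in\kappa^*$ if its minimal polynomial over $\kappa(x)$ has all its roots in $\kappa[[x-\bar b]]$. These series form a $\kappa[x]$-algebra. We claim that $\bar g$ is regular at every $\bar b\notin\mu_M\bar S$.

Lift $\bar b$ to $b\in\Om$. By Lemma \ref{lem:split}, each $P(\zeta x,Y)$ splits over the ring of series in $x-b$ with bounded coefficients. Hence so does $\Pi$. Let $y_i$ be its roots, and when $\|y_i\|>1$ choose $\gamma_i\in\Om$ with $|\gamma_i|=\|y_i\|$. Then
$$\Pi=u\prod_{\|y_i\|\leq1}(Y-y_i)\prod_{\|y_i\|>1}\gamma_i^{-1}(Y-y_i),$$
and $\|u\|=1$ because the Gauss norm is multiplicative. On reducing, the factors of the second product become independent of $Y$. So all the roots of $\bar\Pi$ lie in $\kappa[[x-\bar b]]$, which proves the claim.

Suppose now that $\bar g_h=0$ for all large $h\equiv a'\bmod M'$, where $M\mid M'$ and $a'\equiv a\bmod M$. Then
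$$\sum_{\zeta\in\mu_{M'}}\zeta^{-a'}\bar g(\zeta x)=M\bar g(x)+\sum_{\zeta\in\mu_{M'}\setminus\mu_M}\zeta^{-a'}\bar g(\zeta x)$$
is a polynomial. Let $\bar b\in\mu_M\bar S$ and $\zeta\in\mu_{M'}\setminus\mu_M$. Since $M$ is adapted to $S$, we have $\zeta\bar b\notin\mu_M\bar S$, so $\bar g(\zeta x)$ is regular at $\bar b$. Hence $\bar g$ is regular at $\bar b$, and therefore at every point of $\kappa^*$.

The extension $\kappa(x,\bar g)/\kappa(x)$ is thus unramified outside $0$ and $\infty$. By the Riemann-Hurwitz formula it is totally ramified at $0$. It embeds in $\kappa((x))$, so it is trivial. Then $\bar g$ is a rational function without finite poles, that is, a polynomial. This is a contradiction.

So the set of $h$ in the class with $\bar g_h=0$ contains no infinite progression. By the theorem of B\'ezivin and Methfessel it has density zero. If $\bar g$ is rational, it is finite by the Skolem-Mahler-Lech theorem.
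\end{proof}

\subsection{Proof of Theorem \ref{thm:alg}}

Apply Corollary \ref{cor:main} to $\varphi-\varphi_0$, and let $M_0$ be the resulting modulus. The classes with a divergent section satisfy (2), with a finite exceptional set. Let $z$ be a convergent section modulo $M_0$.

Let $\cM\subset\Om((x))$ be the fraction field of the ring of entire series. It is stable under all dilations of $x$. If $m$ is the least integer such that $\varphi,\dots,\sg^m\varphi$ are algebraically dependent over $\cM$, then each $\sg^i\varphi$ with $i\geq m$ is algebraic over the field generated over $\cM$ by its $m$ predecessors. So the field
$$\cM\bigl(\sg^i\varphi^\zeta:\ i\geq0,\ \zeta\in\mu_{M_0}\bigr)$$
has finite transcendence degree over $\cM$. Under the last hypothesis of the theorem, it is finitely generated over $\cM$, and so are all its subextensions.

This field contains every $\sg^iz$ with $i\geq0$. Hence, for some $d$, the series $\sg^dz$ is algebraic over $\cM(z,\dots,\sg^{d-1}z)$. In the finitely generated case we can choose $d$ so that it belongs to this field. Apply negative powers of $\sg$ and argue by induction on $k$. We find that $z$ is algebraic over, or respectively belongs to, the field
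$$\cM(\sg^{-k}z,\dots,\sg^{-k-d+1}z)$$
for every $k\geq1$. The radius of convergence of $\sg^{-k}z$ is $|q|^k$ times that of $z$. So, for any given $R$, this field lies in $\Frac\cO_R$ when $k$ is large.

Apply Proposition \ref{prop:alg} with $R>R'=|q|^{-C}$. A section of $z$ of radius greater than $R'$ satisfies (1). The other sections satisfy (2), with $\deg Q\leq1$. It remains to take for $M$ a common multiple of $M_0$ and of the moduli obtained for the finitely many series $z$. \qed

\begin{rmk}\label{rmk:sml}
Consider the following statement: the indices of the zero coefficients of any algebraic series in $\C[[x]]$ form an eventually periodic set. This is the algebraic case of a question of Rubel (see \cite{BBY}). We neither prove nor use it. It is equivalent to the finiteness of the exceptional set in Theorem \ref{thm:intro}(3) for all $F$, $y$ and $C$.

Indeed, the series $\bar g$ in Proposition \ref{prop:alg} is defined over a finitely generated field, which embeds in $\C$. So the statement would make the exceptional sets of that proposition finite. Conversely, an algebraic series $y\in\C[[x]]$ solves an equation of order zero, and $d_{-1}(h)$ equals $0$ or $-h$ according as $y_h\neq0$ or $y_h=0$. If $d_{-1}$ is eventually a quasi-polynomial, the set of $h$ with $y_h=0$ is eventually periodic.
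\end{rmk}

\end{document}
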